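\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\me}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\CF}{C^{\mathrm{fb}}_N}

\title{The Capacity of a Well-Mixed Reaction Network\\ Is Set by Its Relative Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

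\begin{document}
\maketitle

\begin{abstract}
A reaction channel is a well-mixed population of order $N$ molecules of finitely many species. At each use, one random reaction occurs. The input influences which one, and the receiver sees a symbol determined by the reaction. The kinetics may be of mass-action, Michaelis--Menten or Hill type, and the rate equations may be nonlinear and unstable. We show that the order of the capacity is set by one integer, the relative degree $r$: the number of times the output law must be differentiated along the rate equations before the input appears. Every reaction channel has feedback capacity $O(N^{-2r/(2r+1)})$. The capacity without feedback attains this order, unless the rate equations can be trapped where that derivative ignores the input. In continuous time, both capacities are then of order $N^{1/(2r+1)}$ nats per unit time. The two-thirds law of the grabbag channel is the case $r=1$. It survives color-dependent drawing weights, noisy detection and several insertions per use, which answers a question of Chen and Sakai for each fixed number of colors. Each of the exponents $2/3,4/5,6/7,\ldots$ occurs. The converse represents every output probability as the end of a positive linear cascade of length $r$, and it needs no lower bound on these probabilities. The lower bound uses an $r$th difference of output histograms, random steering and an outer code.
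\end{abstract}

\section{Introduction}\label{sec:intro}
A chemical signal seldom reaches its receiver in the form in which it was sent. The transmitter releases molecules or switches a reaction on. The molecules then react, pass from one compartment to the next, and finally alter the rate of some event that the receiver can count. Each stage is a population that changes by a few molecules at a time, so each stage has memory. This paper determines how the Shannon capacity of such a system depends on the number of molecules in it.

We call the model a \emph{reaction channel}. Its state is the vector of counts of finitely many species. At each use, a reaction is selected with a probability that depends on the concentrations and on the input. The reaction changes the counts and produces an output symbol. Most reactions may produce the same blank symbol, so most of the state may be hidden from both terminals. The main physical assumption is that a species is consumed at a rate that vanishes with its concentration. The model covers reaction kinetics, transport through finitely many compartments, and imperfect detection.

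The simplest reaction channel is the grabbag channel, in which a colored ball is added to a bag of $M$ balls and a uniformly chosen ball is taken out and shown to the receiver. For one ball and two colors, it is Blackwell's trapdoor channel~\cite{blackwell}, whose feedback capacity was found in~\cite{trapdoor}. Berger introduced large bags within his program of biological information theory~\cite{berger}. Chen and Sakai~\cite{cs} proved that, with $K\leq M+1$ colors and $M$ large, the capacities with and without feedback are of order $(K/M)^{2/3}$. They credit the binary case and the central ideas to unpublished work of Zhang and Berger. They also ask whether the order persists under non-uniform drawing weights, noisy observations, or several insertions per use. Behind this lies a broader question: is the exponent $2/3$ a feature of one urn, or a law of well-mixed systems?

For biochemical networks, information rates have been computed in a Gaussian approximation~\cite{tostevin} and from filtering equations~\cite{moor}, in both cases for prescribed input statistics. Lestas, Vinnicombe, and Paulsson~\cite{lestas} used the capacity of the Poisson channel to limit the suppression of molecular noise. Thomas and Eckford~\cite{bind} found the capacity of a receptor whose observed transitions respond directly to the input. We know of no earlier result that gives the order of the capacity for a general class of nonlinear networks with hidden species. Table~\ref{tab:results} compares the result of~\cite{cs} with ours.

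\begin{table}[t]
\centering
\caption{Orders of the capacities with and without feedback, in nats per use, for a fixed network and $N\to\infty$.}
\label{tab:results}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
Channel & Order & Where\\
\midrule
Grabbag with uniform draws and exact detection & $N^{-2/3}$ & \cite{cs}\\
\midrule
Any network of relative degree $r$ & at most $N^{-2r/(2r+1)}$ & Theorem~\ref{thm:converse}\\
Any nontrapping network of relative degree $r$ & $N^{-2r/(2r+1)}$ & Corollary~\ref{cor:order}\\
Grabbag with weights, noise and several insertions & $N^{-2/3}$ & Corollary~\ref{cor:examples}\\
$\ell$ grabbags in tandem & $N^{-2\ell/(2\ell+1)}$ & Corollary~\ref{cor:examples}\\
Cascade of $\ell+1$ enzymes, the last one fully observed & $N^{-2\ell/(2\ell+1)}$ & Corollary~\ref{cor:examples}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Contributions}
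As $N$ grows, the concentrations follow controlled rate equations. The relative degree $r$ of these equations is a standard notion of nonlinear control~\cite{isidori}, and it is computed by differentiation. We prove that it determines the order of the capacity. The upper bound holds for every reaction channel, even if the encoder sees every past reaction (Theorem~\ref{thm:converse}). The matching lower bound holds without feedback and from the worst initial state, under a reachability condition (Theorem~\ref{thm:lower}). Some condition of this kind is needed, because a species can die out. Over the first $N$ uses from a favorable state, the upper bound is tight without it (Proposition~\ref{prop:first}).

The relative degree is at least the number of species on a shortest path from the input to the output (Proposition~\ref{prop:graph}). Hence, no fixed chemistry can compensate for the length of a pathway. Autocatalysis, bistability, oscillation and internal feedback loops cannot lift the capacity above the order allowed by that length.

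\subsection{Proof Techniques}
The exponent $2r/(2r+1)$ is familiar from the estimation of a function with $r$ bounded derivatives~\cite{stone}, and the output probabilities of a reaction channel are approximately such functions of time. Smoothness alone, however, does not prove the converse. The transmitter can drive an output probability close to zero, where the noise vanishes as well. Estimation rates are known to deteriorate in that regime~\cite{birge}, and Section~\ref{sec:consumption} gives a smooth-looking channel that beats the bound by exploiting it.

The main step is therefore a positivity property. Let $L_x$ denote differentiation along the rate equations under the input $x$. For a large constant $c$, repeated application of $L_x+c$ to an output probability produces only nonnegative functions. These functions form a linear cascade with a nonnegative input, and each of them controls the fluctuations of its predecessor (Lemma~\ref{lem:cascade}). Up to a small error and an exponential factor, the output probability is thus a function of time whose first $r$ derivatives are all nonnegative. Such functions have small entropy in a $\chi^2$ distance (Lemma~\ref{lem:net}). Gao and Wellner~\cite{gaowellner} proved a closely related bound for the Hellinger distance. We prove the version we need from a theorem of Birman and Solomyak~\cite{bs}. Finally, a martingale form of the covering bound on mutual information, as used by Yang and Barron~\cite{yangbarron}, handles feedback (Lemma~\ref{lem:hindsight}).

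The lower bound follows the plan of~\cite{cs}: an inner decision rule that cancels the unknown state, followed by a random outer code. Their difference of two histograms becomes an $r$th difference. Two further devices are needed because the receiver does not know the gain of the network, and because the gain vanishes in some states. Bits are detected by comparing adjacent measurements, and the transmitter steers the network at random between bursts.

\subsection{Organization}
The model and the results are in Section~\ref{sec:main}. Sections~\ref{sec:converse} and~\ref{sec:lower} contain the upper and the lower bounds. Section~\ref{sec:discussion} examines the hypotheses, and Section~\ref{sec:conclusion} records what is left open. Appendix~\ref{app:degree} computes relative degrees, and Appendix~\ref{app:lemmas} proves the converse lemmas.

\section{Model, Definitions and Main Results}\label{sec:main}
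\subsection{Notation}
Information is measured in nats, and $I(A\wedge B)$ denotes mutual information. Uses are numbered from $0$, so that $Y^n\coloneqq(Y_0,\ldots,Y_{n-1})$. We write $\ee_i$ for a standard basis vector, $\|\cdot\|$ for the maximum norm, $\|V\|_{L^2}\coloneqq(\E\|V\|^2)^{1/2}$, and $z^a\coloneqq\prod_iz_i^{a_i}$. The constants in $O(\cdot)$ and $\lesssim$ may depend on the channel model and on $r$. They never depend on $N$, on the code or on the state.

\subsection{The channel}
The concentrations of $d$ species lie in a nonempty bounded polytope
\begin{equation}
 \cD\coloneqq\bigl\{z\in\mathbb R_{\geq0}^d\bigm|\Gamma z=\gamma_0\bigr\},
\end{equation}
where the rows of $\Gamma$ are the conservation laws. A function is \emph{smooth} if it is infinitely differentiable near $\cD$. It is \emph{kinetic} if it is a finite, possibly empty, sum of terms $\kappa(z)z^a$, with $a\in\mathbb Z_{\geq0}^d$ and with $\kappa$ smooth and strictly positive on $\cD$. Sums and products of kinetic functions are kinetic. Mass-action rates, Michaelis--Menten rates and Hill rates with integer exponents are kinetic, and so is every smooth function that is strictly positive on $\cD$.

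\begin{definition}[Reaction channels]\label{def:channel}
A \emph{network} has finite sets $\cX$, $\cY$ and $\mathcal R$ of inputs, outputs and reactions. Each $\rho\in\mathcal R$ has a jump $\nu_\rho\in\mathbb Z^d$ with $\Gamma\nu_\rho=0$, an output $y_\rho\in\cY$, and kinetic functions $p_\rho(\cdot,x)$, $x\in\cX$. We require $\sum_\rho p_\rho(z,x)=1$ on $\cD$, and the \emph{consumption condition}
\begin{equation}\label{eq:consumption}
 (\nu_\rho)_i<0\quad\Longrightarrow\quad p_\rho(z,x)=z_i\,q(z)\ \text{ for a kinetic function }q=q_{\rho,i,x}.
\end{equation}
A \emph{reaction channel} for this network assigns to each size $N$ a nonempty state set $\mathcal S_N\subset\mathbb Z^d\cap N\cD$ and probability laws $p^N(s,x)$ on $\mathcal R$ such that
\begin{equation}\label{eq:finiteN}
 p^N_\rho(s,x)=p_\rho(s/N,x)+O(1/N),
\end{equation}
and $s+\nu_\rho\in\mathcal S_N$ whenever $p^N_\rho(s,x)>0$. At use $t$, a reaction $R_t$ is drawn from $p^N(S_t,X_t)$. The output is $Y_t=y_{R_t}$, and $S_{t+1}=S_t+\nu_{R_t}$.
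\end{definition}

\begin{example}[The grabbag channel]\label{ex:grabbag}
Let $\cD$ be the probability simplex on $K$ colors, and let $N=M$. The reaction $(j,i)$ has the jump $\ee_j-\ee_i$ and the output $i$. Its probability is $\ind_{\{j=x\}}(s_i+\ind_{\{i=x\}})/(N+1)$, so $p_{(j,i)}(z,x)=\ind_{\{j=x\}}z_i$.
\end{example}

\begin{definition}[Codes and capacities]
A feedback code of length $n$ chooses $X_t$ as a function of the message $Q$ and of $Y^t$, and decodes $Q$ from $Y^n$. In a nonfeedback code, $X_t$ is a function of $Q$ alone. The error probability is averaged over equiprobable messages and maximized over $S_0\in\mathcal S_N$, which neither terminal knows. For a fixed $N$, the suprema of the rates at which it can be made to vanish as $n\to\infty$ are $C_N$ without feedback and $\CF$ with feedback.
\end{definition}

In the \emph{continuous-time version}, the uses occur at the points of a Poisson process of rate $N$ that neither terminal sees. The transmitter chooses a predictable waveform with values in $\cX$. The receiver records the times and symbols of all outputs other than a designated blank. Thus, reaction $\rho$ fires at rate $Np^N_\rho$, as in the usual Markov model of chemical kinetics~\cite{kurtz}. A reaction with zero jump and blank output takes up any unused probability.

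\subsection{The relative degree}
The drift, the output law and the derivative along the drift are
\begin{equation}
 f(z,x)\coloneqq\sum_\rho p_\rho(z,x)\nu_\rho,\qquad
 g_y(z,x)\coloneqq\sum_{\rho:\,y_\rho=y}p_\rho(z,x),\qquad
 L_x\phi\coloneqq\langle f(\cdot,x),\nabla\phi\rangle.
\end{equation}
By~\eqref{eq:consumption}, $z+\varepsilon f(z,x)\in\cD$ for $z\in\cD$ and small $\varepsilon>0$. Hence, the \emph{rate equations} $\dot z=f(z,x)$ preserve $\cD$, and the values of $L_x\phi$ on $\cD$ depend only on those of $\phi$ on $\cD$. Fix an input $x_0$, and define $\mathbb R^{\cY}$-valued functions and their spreads by
\begin{equation}\label{eq:h}
 h_0\coloneqq g,\qquad h_{j+1}(\cdot,x)\coloneqq L_xh_j(\cdot,x_0),\qquad
 \sigma_j(z)\coloneqq\max_{x,x'}\|h_j(z,x)-h_j(z,x')\|.
\end{equation}

\begin{definition}[Relative degree and traps]\label{def:degree}
The \emph{relative degree} $r_*\in\{0,1,\ldots,\infty\}$ is the least $j$ for which $\sigma_j$ does not vanish identically on $\cD$. A network with $r_*<\infty$ is \emph{nontrapping} if, from each $z\in\cD$, some piecewise constant input of finite duration, possibly zero, takes the rate equations to a point where $\sigma_{r_*}>0$.
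\end{definition}

Neither notion depends on $x_0$. In Example~\ref{ex:grabbag}, $h_0=z$ and $h_1=\ee_x-z$, so $r_*=1$ and $\sigma_1\equiv1$. More generally, suppose that $r_*<\infty$, that the rates are real analytic, and that the set reachable from each point has nonempty interior relative to $\cD$. Then the network is nontrapping, because a nonzero analytic function cannot vanish on such a set.

\subsection{Main results}
The upper bound needs no hypothesis beyond Definition~\ref{def:channel}.

\begin{theorem}[Converse]\label{thm:converse}
For every reaction channel and every integer $r$ with $0\leq r\leq r_*$, there is a constant $A$ such that
\begin{equation}\label{eq:converse}
 I(Q\wedge Y^n\mid S_0=s)\leq A\,(n+N)\,N^{-2r/(2r+1)}
\end{equation}
for all $N$ and $n$, all $s\in\mathcal S_N$, all feedback codes and all laws of $Q$. Consequently, $C_N\leq\CF\leq AN^{-2r/(2r+1)}$. These bounds remain valid if both terminals know $s$ and the encoder observes all past reactions.
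\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
For every reaction channel of a nontrapping network of relative degree $r$, there is a constant $a>0$ such that $C_N\geq aN^{-2r/(2r+1)}$ for all large $N$.
\end{theorem}

\begin{corollary}[The order]\label{cor:order}
For a nontrapping network of relative degree $r$, both $C_N$ and $\CF$ are $\Theta(N^{-2r/(2r+1)})$. In the continuous-time version, both capacities are $\Theta(N^{1/(2r+1)})$ nats per unit time.
\end{corollary}

If $r_*=\infty$, Theorem~\ref{thm:converse} gives $\CF=O(N^{-1+\varepsilon})$ for every $\varepsilon>0$. The next result shows that~\eqref{eq:converse} is tight at $n=N$, whether or not there are traps.

\begin{proposition}[The first $N$ uses]\label{prop:first}
Let $r=r_*<\infty$, and let $s_N\in\mathcal S_N$ satisfy $\liminf_N\sigma_r(s_N/N)>0$. The supremum of $I(Q\wedge Y^N\mid S_0=s_N)$ over codes, with or without feedback, is $\Theta(N^{1/(2r+1)})$.
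\end{proposition}

The relative degree can often be read from a graph. Take any smooth formulas for $f$ and $g$ that are valid on $\cD$. Draw an edge from species $i$ to species $k$ if $f_k$ depends on $z_i$. Draw an edge from the input to $i$ if $f_i$ depends on $x$, and from $i$ to the output if $g$ depends on $z_i$. The following fact is standard in process control~\cite{daoutidis}.

\begin{proposition}[Shortest paths]\label{prop:graph}
Suppose that $g$ does not depend on $x$, and that a shortest path from the input to the output contains $\ell$ species. Then $r_*\geq\ell$, and
\begin{equation}\label{eq:paths}
 h_\ell(z,x)-h_\ell(z,x')=\sum\bigl(f_{i_1}(z,x)-f_{i_1}(z,x')\bigr)\,\partial_{i_1}f_{i_2}\cdots\partial_{i_{\ell-1}}f_{i_\ell}\;\partial_{i_\ell}g,
\end{equation}
where the sum runs over the shortest paths $i_1,\ldots,i_\ell$.
\end{proposition}

\begin{corollary}[Three families]\label{cor:examples}
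The following networks are nontrapping, so Corollary~\ref{cor:order} applies to them.
\begin{enumerate}
\item A bag holds $N$ balls of $K\geq2$ colors, with fixed color weights $w_i>0$. At each use, a fixed number $m$ of balls is inserted. Then $m$ balls are removed in turn, each with probability proportional to its weight. Each removed color is reported through a discrete memoryless channel $V$ whose rows are not all equal. The relative degree is $1$.
\item There are $\ell$ grabbag channels in tandem, each with $N$ balls of $K\geq2$ colors. The relative degree is $\ell$.
\item There are $\ell+1\geq2$ enzymes with $N$ copies each. Let $\zeta_k$ be the active fraction of enzyme $k$, and let $\zeta_0\coloneqq x\in\{0,1\}$. In one use, a copy of enzyme $k$ is activated with probability $a_k\zeta_{k-1}(1-\zeta_k)$ and deactivated with probability $b_k\zeta_k$, where $a_k,b_k>0$ and $\sum_k(a_k+b_k)<1$. The receiver sees every activation and deactivation of the last enzyme. The relative degree is $\ell$.
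\end{enumerate}
\end{corollary}

\begin{remark}
The constants depend on the network, and we do not determine them. In particular, the first family settles the question of~\cite{cs} for each fixed $K$ and for weights attached to colors. It does not give the dependence on $K$, which~\cite{cs} obtains for uniform draws.
\end{remark}

The exponent can be guessed as follows. Changing the input for $\tau$ uses moves the output law by about $(\tau/N)^r$. Over these uses, the output counts move by about $\tau(\tau/N)^r$, and their noise is about $\sqrt\tau$. The two are comparable when $\tau\approx N^{2r/(2r+1)}$, which suggests one bit per $\tau$ uses.

\section{Proof of the Converse}\label{sec:converse}
Put $Z_t\coloneqq S_t/N$, and let $\cF_t$ be generated by $Q$, $S_0$ and $R_0,\ldots,R_{t-1}$. We assume only that $X_t$ is $\cF_t$-measurable. Let $P_t$ be the conditional law of $Y_t$ given $\cF_t$, and put $\partial_\rho\phi\coloneqq\langle\nu_\rho,\nabla\phi\rangle$. By~\eqref{eq:finiteN} and Taylor's theorem, every smooth $\phi$ satisfies
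\begin{equation}\label{eq:step}
 \phi(Z_{t+1})-\phi(Z_t)=\frac{L_{X_t}\phi(Z_t)+\xi_t}N+O(N^{-2}),\qquad
 P_t=g(Z_t,X_t)+O(1/N),
\end{equation}
where $\xi_t\coloneqq\partial_{R_t}\phi(Z_t)-\E[\partial_{R_t}\phi(Z_t)\mid\cF_t]$ is a bounded martingale difference.

\subsection{Three ingredients for the converse}
Fix an integer $r$ with $1\leq r\leq r_*$, and put $\beta\coloneqq(\log N)/N$. For $B\geq1$, let $\mathcal M_B$ be the class of functions
\begin{equation}\label{eq:class}
 \Phi(u)=\sum_{j<r}b_ju^j+\int_0^u(u-v)^{r-1}\mu(v)\dd v,\qquad 0\leq u\leq1,
\end{equation}
with $0\leq b_j\leq B$ and with a measurable $\mu$ such that $0\leq\mu\leq B$. The first lemma places the output probabilities of $N$ consecutive uses close to this class.

\begin{lemma}[A positive cascade]\label{lem:cascade}
There are constants $c$ and $B$ with the following property for all large $N$. For every initial state and every encoder, with probability at least $1-1/N$ there are functions $\Phi_y\in\mathcal M_B$, $y\in\cY$, such that
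\begin{equation}\label{eq:cascade}
 \bigl(P_t(y)-\me^{-cu}\Phi_y(u)\bigr)^2\lesssim\beta\,\bigl(\Phi_y(u)+\beta\bigr)
\end{equation}
for all $0\leq t<N$ and all $u\in[t/N,(t+1)/N]$.
\end{lemma}

The second lemma approximates the class with an error that is weighted by the local noise level.

\begin{lemma}[A weighted net]\label{lem:net}
For fixed $B$ and all large $N$, there is a finite set $\mathcal H$ of positive bounded measurable functions on $[0,1]$, with $\log|\mathcal H|\lesssim N^{1/(2r+1)}$, such that each $\Phi\in\mathcal M_B$ has some $a\in\mathcal H$ with
\begin{equation}\label{eq:net}
 \Phi+\beta\lesssim a\quad\text{on }[0,1],\qquad
 N\int_0^1\frac{(\Phi-a)^2}{\Phi+\beta}\dd u\lesssim N^{1/(2r+1)}.
\end{equation}
\end{lemma}

The approximating function depends on the whole block, including its noise. The third lemma shows that choosing it in hindsight costs only a second copy of $\log|\mathcal H|$. For an array $\mathbf a=(a_t(y))_{t<N,\,y\in\cY}$ of positive numbers, put
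\begin{equation}
 \Delta(\mathbf a)\coloneqq\sum_{t<N}\sum_{y\in\cY}\frac{(P_t(y)-a_t(y))^2}{a_t(y)}.
\end{equation}

\begin{lemma}[Prediction with hindsight]\label{lem:hindsight}
For every finite nonempty set $\mathcal A$ of such arrays, there is a law $W$ on $\cY^N$, depending only on $\mathcal A$, such that every initial state and every encoder satisfy
\begin{equation}\label{eq:hindsight}
 \E\left[\log\frac{\prod_{t<N}P_t(Y_t)}{W(Y^N)}\right]\leq2\log|\mathcal A|+\E\Bigl[\min_{\mathbf a\in\mathcal A}\Delta(\mathbf a)\Bigr].
\end{equation}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:converse}}
\begin{IEEEproof}
For $r=0$, and for bounded $N$, the bound $n\log|\cY|$ suffices. Let $r\geq1$, and let $N$ be large. To each family $(a_y)_{y\in\cY}$ of members of $\mathcal H$, associate the array
\begin{equation}
 a_t(y)\coloneqq N\int_{t/N}^{(t+1)/N}\me^{-cu}a_y(u)\dd u.
\end{equation}
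Let $\mathcal A$ consist of these arrays and the array of ones. Then $\log|\mathcal A|\lesssim N^{1/(2r+1)}$. On the event of Lemma~\ref{lem:cascade}, choose $a_y$ for $\Phi_y$ by Lemma~\ref{lem:net}. The resulting array satisfies
\begin{align}
 \Delta(\mathbf a)
 &\overset{\text{(a)}}{\leq}\sum_yN\int_0^1\frac{\bigl(P_{\lfloor Nu\rfloor}(y)-\me^{-cu}a_y\bigr)^2}{\me^{-cu}a_y}\dd u\nonumber\\
 &\overset{\text{(b)}}{\lesssim}\sum_yN\int_0^1\left(\beta+\frac{(\Phi_y-a_y)^2}{\Phi_y+\beta}\right)\dd u
 \overset{\text{(c)}}{\lesssim}N^{1/(2r+1)},
\end{align}
where (a) is Jensen's inequality for the convex function $v\mapsto(p-v)^2/v$; (b) uses~\eqref{eq:cascade} and the first part of~\eqref{eq:net}; and (c) uses the second part of~\eqref{eq:net} and $N\beta=\log N$. Off that event, the array of ones has $\Delta\leq N|\cY|$. Hence, the right side of~\eqref{eq:hindsight} is $O(N^{1/(2r+1)})$.

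Extend the code by arbitrary inputs to $L\coloneqq\lceil n/N\rceil$ blocks of $N$ uses. Given $S_0=s$,
\begin{align}
 I(Q\wedge Y^n)&\leq H(Y^{LN})-\sum_{t<LN}H(Y_t\mid Q,Y^t)\nonumber\\
 &\overset{\text{(a)}}{\leq}\E\left[\log\frac{\prod_{t<LN}P_t(Y_t)}{W^{\otimes L}(Y^{LN})}\right]
 \overset{\text{(b)}}{\lesssim}L\,N^{1/(2r+1)},
\end{align}
where (a) bounds the first entropy by a cross entropy and uses $H(Y_t\mid Q,Y^t)\geq H(Y_t\mid\cF_t)$, and (b) applies the preceding estimate to each block, conditionally on the past. Since $L\leq(n+N)/N$, this is~\eqref{eq:converse}. Fano's inequality, with $N$ fixed and $n\to\infty$, gives the bound on the capacities.
\end{IEEEproof}

\section{Proof of the Lower Bounds}\label{sec:lower}
Throughout this section, $r=r_*<\infty$. Put $U_t\coloneqq\ee_{Y_t}$. We use only three consequences of Definition~\ref{def:channel}. For every smooth $\phi$,
\begin{align}
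 \E[\phi(Z_{t+1})-\phi(Z_t)\mid\cF_t]&=N^{-1}L_{X_t}\phi(Z_t)+O(N^{-2}),\label{eq:m1}\\
 \E\bigl[\|Z_{t+1}-Z_t\|^2\bigm|\cF_t\bigr]&=O(N^{-2}),\label{eq:m2}\\
 \E[U_t\mid\cF_t]=g(Z_t,X_t)+O(1/N),&\qquad\E\bigl[\|U_t\|^2\bigm|\cF_t\bigr]=O(1).\label{eq:m3}
\end{align}
In particular, whatever the inputs are,
\begin{equation}\label{eq:slow}
 \|Z_t-Z_0\|_{L^2}\lesssim t/N.
\end{equation}

\subsection{A decision rule for an unknown state}
Let $1\leq\tau\leq N$. A \emph{probe} with the input $x$ holds that input for $(r+1)\tau$ uses. Its \emph{reading} is a scaled $r$th difference of $r+1$ histograms:
\begin{equation}\label{eq:reading}
 \widehat h\coloneqq\frac{N^r}{\tau^{r+1}}\sum_{k=0}^r(-1)^{r-k}\binom rk\sum_{t=k\tau}^{(k+1)\tau-1}U_t.
\end{equation}

\begin{lemma}[The reading of a probe]\label{lem:probe}
From every initial state, with $Z_0=z$,
\begin{equation}\label{eq:probe}
 \bigl\|\widehat h-h_r(z,x)\bigr\|_{L^2}\lesssim N^r\tau^{-r-1/2}+\tau/N.
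\end{equation}
\end{lemma}

\begin{IEEEproof}
We claim that, for $0\leq j\leq r$ and $t\leq(r+1)\tau$,
\begin{equation}\label{eq:taylor}
 \Biggl\|h_j(Z_t,x)-\sum_{i=0}^{r-j}\binom ti\frac{h_{j+i}(z,x)}{N^i}\Biggr\|_{L^2}\lesssim\Bigl(\frac\tau N\Bigr)^{r-j+1}+\frac{\sqrt\tau}N.
\end{equation}
For $j=r$, this follows from~\eqref{eq:slow}. For $j<r$, the function $h_j$ does not depend on the input. By~\eqref{eq:m1} and~\eqref{eq:m2}, the difference $h_j(Z_t,x)-h_j(z,x)$ is then the sum of $N^{-1}\sum_{l<t}h_{j+1}(Z_l,x)$, a martingale of norm $O(\sqrt\tau/N)$, and a term $O(\tau/N^2)$. Since $\sum_{l<t}\binom li=\binom t{i+1}$, the claim for $j+1$ implies the claim for $j$.

By~\eqref{eq:m3} and~\eqref{eq:taylor} with $j=0$, the vector $U_t$ is the sum of a polynomial in $t$, a martingale difference of norm $O(1)$, and an error of norm $O((\tau/N)^{r+1}+\sqrt\tau/N)$. The $r$th difference with step $\tau$ annihilates $\binom ti$ for $i<r$, and it maps $\binom tr$ to $\tau^r$. Hence, the polynomial contributes exactly $h_r(z,x)$ to~\eqref{eq:reading}. The other two parts contribute at most a constant times
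\[
 \frac{N^r}{\tau^{r+1}}\left(\sqrt\tau+\tau\Bigl(\frac\tau N\Bigr)^{r+1}+\frac{\tau^{3/2}}N\right),
\]
which gives~\eqref{eq:probe} because $\tau\leq N$.
\end{IEEEproof}

Fix $\sigma>0$, and call a state \emph{good} if $\sigma_r(s/N)\geq\sigma$. A \emph{block} consists of $|\cX|$ probes and carries one bit $b$. For $b=0$, all probes use $x_0$. For $b=1$, each input is used in one probe. The receiver decides $\widehat b=1$ if two of the readings differ by more than $\sigma/2$, and $\widehat b=0$ otherwise. Take
\begin{equation}\label{eq:tau}
 \tau\coloneqq\bigl\lceil\alpha N^{2r/(2r+1)}\bigr\rceil,\qquad\alpha\geq1.
\end{equation}
Let $z$ be the concentration at the start of the block. By Lemma~\ref{lem:probe} and~\eqref{eq:slow}, each reading estimates $h_r(z,x)$, for its own input $x$, with an error of norm $O(\alpha^{-1/2}+\tau/N)$. If all errors are below $\sigma/4$, the bit $0$ is decoded correctly, and so is the bit $1$ when the block starts in a good state. By Chebyshev's inequality, for every $\varepsilon>0$ there is thus an $\alpha$ such that, for all large $N$,
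\begin{equation}\label{eq:rule}
 \PP\{\widehat b=1\mid b=0\}\leq\varepsilon\ \text{ from every state},\qquad
 \PP\{\widehat b=0\mid b=1\}\leq\varepsilon\ \text{ from every good state}.
\end{equation}

\subsection{Random steering}
Since $\sigma_r$ is Lipschitz, \eqref{eq:slow} and Markov's inequality give a number $\theta=\theta(\sigma)\in(0,1]$ such that, whatever the inputs are,
\begin{equation}\label{eq:stay}
 \sigma_r(Z_0)\geq2\sigma\quad\Longrightarrow\quad\PP\{S_t\text{ is good}\}\geq\tfrac12\ \text{ for each }t\leq\theta N.
\end{equation}
Let
\begin{equation}\label{eq:J}
 J\coloneqq\left\lfloor\frac{\theta N}{|\cX|(r+1)\tau}\right\rfloor
\end{equation}
be the number of blocks that fit into this interval. For fixed $\sigma$ and $\alpha$, it is of order $N^{1/(2r+1)}$.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:first}]
The upper bound is~\eqref{eq:converse}. Choose $\sigma$ with $\sigma_r(s_N/N)\geq2\sigma$ for all large $N$, take $\varepsilon=1/8$, and send $J$ independent uniform bits. Each bit is independent of the state at the start of its block. By~\eqref{eq:rule} and~\eqref{eq:stay}, it is decoded wrongly with probability at most $1/4+\varepsilon=3/8$. Fano's inequality bounds the mutual information below by $J(\log2-H_{\mathrm b}(3/8))$, where $H_{\mathrm b}$ is the binary entropy function.
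\end{IEEEproof}

Without feedback, the transmitter does not know which input leads to a good state. It can, however, guess from a finite list.

\begin{lemma}[Steering words]\label{lem:steer}
For a nontrapping network, there are $\sigma>0$, an integer $m$ and, for all large $N$, input words $v_1,\ldots,v_m$ of length $O(N)$ with the following property. From every state, one of these words leads to $\sigma_r\geq2\sigma$ with probability at least $1/2$.
\end{lemma}

\begin{IEEEproof}
For a fixed piecewise constant input, the initial points from which the rate equations end in $\{\sigma_r>0\}$ form a relatively open subset of $\cD$. These sets cover $\cD$. By compactness, there are $m$ inputs and a number $\sigma>0$ such that, from every point, one of them ends in $\{\sigma_r\geq3\sigma\}$. Let $v_i$ be the $i$th input sampled at the times $t/N$.

It remains to apply the law of large numbers for density-dependent chains~\cite{kurtz}. By~\eqref{eq:m1} and~\eqref{eq:m2}, the norm of $Z_t-Z_0-N^{-1}\sum_{l<t}f(Z_l,X_l)$ is $O(N^{-1/2})$ for $t=O(N)$. The drift is Lipschitz and the input has finitely many switches. Gr\"onwall's inequality therefore shows that the final concentration differs from the endpoint of the rate equations by $O(N^{-1/2})$ in $L^2$, uniformly in $Z_0$.
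\end{IEEEproof}

\subsection{An outer code}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Take $\sigma$ and $m$ from Lemma~\ref{lem:steer}, and put $\pi_0\coloneqq1/(4m)$ and $\varepsilon\coloneqq\pi_0/4$. Choose $\alpha$ as in~\eqref{eq:rule}, and fix a large $N$. A \emph{frame} consists of a steering word, $J$ blocks, and padding to a common length $n_0=O(N)$.

We draw a random code with $F$ frames. The steering words are independent and uniform on the list, and they are the same for all messages. Each message receives $FJ$ independent uniform bits $b_i$. Its \emph{score} is $\sum_i(2b_i-1)\widehat b_i$. The decoder selects the unique message with a score of at least $FJ\pi_0/8$, if there is one.

Fix an initial state and consider the transmitted message. Each bit is independent of everything before its block. Given that past, \eqref{eq:rule} shows that
\begin{equation}
 \E\bigl[(2b_i-1)\widehat b_i\bigm|\text{past}\bigr]\geq\tfrac12\bigl((1-\varepsilon)\ind_{\{\text{the block starts in a good state}\}}-\varepsilon\bigr).
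\end{equation}
Given everything before a frame, each of its blocks starts in a good state with probability at least $\pi_0$, by Lemma~\ref{lem:steer} and~\eqref{eq:stay}. Hence, the conditional expected score of each frame is at least $J(\pi_0-2\varepsilon)/2=J\pi_0/4$. The score of a frame has absolute value at most $J$. Chebyshev's inequality for the martingale of centered frame scores shows that the total score misses the threshold with probability at most $64/(\pi_0^2F)$.

The bits of any other message are independent of the decisions. By Hoeffding's inequality, its score reaches the threshold with probability at most $\exp(-FJ\pi_0^2/128)$. With $\lceil\exp(FJ\pi_0^2/256)\rceil$ messages, the expected error probability therefore tends to zero as $F\to\infty$. So does its sum over the finitely many initial states. Hence, there are deterministic codes whose worst-case error probability vanishes. Padding supplies the lengths that are not multiples of $n_0$, and
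\begin{equation}
 C_N\geq\frac{J\pi_0^2}{256\,n_0}\gtrsim N^{-2r/(2r+1)}
\end{equation}
by~\eqref{eq:tau} and~\eqref{eq:J}.
\end{IEEEproof}

\subsection{The order}
\begin{IEEEproof}[Proof of Corollary~\ref{cor:order}]
In discrete time, combine Theorems~\ref{thm:converse} and~\ref{thm:lower}. In continuous time, reveal the Poisson process to both terminals. It is independent of the message. Given this process, the inputs in force at its points define a discrete-time feedback code. Averaging~\eqref{eq:converse} bounds the information conveyed in time $T$ by $A(T+1)N^{1/(2r+1)}$, and Fano's inequality applies.

For the lower bound, divide time into slots of length $1/N$, and hold the input constant in each slot. Let $Z_t$ and $\cF_t$ refer to the start of slot $t$. Let $U_t$ count the visible outputs in that slot, and define its blank coordinate as one minus the sum of the others. The number of reactions in a slot is Poisson with mean one, and each of them moves the concentration by $O(1/N)$. Hence, \eqref{eq:m1}--\eqref{eq:m3} hold. The proof of Theorem~\ref{thm:lower} used nothing else about the dynamics, and there are $N$ slots per unit time.
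\end{IEEEproof}

\section{Discussion}\label{sec:discussion}
\subsection{The consumption condition}\label{sec:consumption}
The converse fails if molecules can be removed at a rate that does not vanish with their number. Take $N$ balls of two colors. The input $+$ repaints one ball from color~2 to color~1, and the input $-$ does the reverse, whenever such a ball exists. The receiver sees the color of a uniformly sampled ball, which stays in the bag. Away from the boundary, this channel behaves like a network of relative degree one.

After $N$ inputs $-$, color~1 is absent. Put $\tau\coloneqq\lceil\sqrt N\rceil$. Then $2\tau$ inputs $-$ never produce the output~1. On the other hand, $\tau$ inputs $+$ followed by $\tau$ inputs $-$ produce it with probability at least $1-\exp(-\tau^2/N)\geq1-1/\me$. Both words leave color~1 absent. They define a memoryless Z-channel, so the capacity is at least of order $N^{-1/2}$, which exceeds $N^{-2/3}$. Thus, the exponents of Corollary~\ref{cor:order} depend on the behavior of the rates at low concentrations, and a linearization at an interior point cannot prove them.

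\subsection{Traps}
In the third family of Corollary~\ref{cor:examples}, multiply the activation probability of the first enzyme by $\zeta_1$. The relative degree is unchanged. From a state with $\zeta_1=0$, however, the input has no effect, so both capacities are zero. Theorem~\ref{thm:lower} therefore needs a condition such as the one in Definition~\ref{def:degree}. We do not claim that this particular condition is necessary, since fluctuations may carry a finite population out of an unstable trap.

\subsection{Chemistry as a relay}
Suppose that the species are divided among $\ell$ compartments in a line. The input acts only on the first compartment, the output law depends only on the last, and the drift in each compartment depends only on that compartment and its neighbors. By Proposition~\ref{prop:graph} and Theorem~\ref{thm:converse}, the feedback capacity is $O(N^{-2\ell/(2\ell+1)})$, whatever reactions take place inside. For example, two grabbags in tandem have capacity of order $N^{-4/5}$. A relay that decodes and re-encodes between them restores the order $N^{-2/3}$. No fixed network of well-mixed reactions inside the two bags can do the work of that relay.

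\section{Conclusion}\label{sec:conclusion}
The two-thirds law of the grabbag channel is the first member of a sequence of laws. A nontrapping reaction network of relative degree $r$ conveys of order $N^{1/(2r+1)}$ nats per unit time, and feedback changes this by at most a constant factor. The order of the capacity of a stochastic system with a growing state space is thereby reduced to differentiating its rate equations.

Three problems are left open. The first is to classify the trapping networks, where the behavior of the fluctuations near the trap must enter. The second is to let the network vary with $N$, so as to cover many species, fine spatial grids, or reactions on separate time scales. The third is to identify the leading constants for general networks. Without feedback, this involves steering a nonlinear system whose state the transmitter cannot see.

\appendices
\section{Computing the Relative Degree}\label{app:degree}
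\begin{IEEEproof}[Proof of Proposition~\ref{prop:graph}]
Let $I_j$ be the set of species that begin a path to the output containing at most $j$ species, so that $I_0$ is empty. The function $h_0$ depends only on the coordinates in $I_1$. If $h_j$ depends only on those in $I_{j+1}$, then
\[
 h_{j+1}(\cdot,x)=\sum_{k\in I_{j+1}}f_k(\cdot,x)\,\partial_kh_j(\cdot,x_0)
\]
depends only on those in $I_{j+2}$. No $f_k$ with $k\in I_{\ell-1}$ depends on the input. Hence, neither do $h_0,\ldots,h_{\ell-1}$, and
\[
 h_\ell(z,x)-h_\ell(z,x')=\sum_{i\in I_\ell\setminus I_{\ell-1}}\bigl(f_i(z,x)-f_i(z,x')\bigr)\,\partial_ih_{\ell-1}.
\]
For $1\leq j<\ell$ and $i\in I_{j+1}\setminus I_j$, we have $\partial_ih_{j-1}=0$, and so $\partial_ih_j=\sum_{k\in I_j\setminus I_{j-1}}\partial_if_k\,\partial_kh_{j-1}$. Iterating this identity gives~\eqref{eq:paths}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:examples}]
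1) A reaction lists the inserted colors, the removed colors $i_1,\ldots,i_m$ and the reported symbols $y_1,\ldots,y_m$. Put $\pi_i(z)\coloneqq w_iz_i/\langle w,z\rangle$. When the inserted colors match the input, the limiting probability is $\prod_k\pi_{i_k}(z)V(y_k\mid i_k)$, and otherwise it is zero. This satisfies Definition~\ref{def:channel}, and $g$ does not depend on the input. Compare the input that inserts $m$ balls of color $i$ with the input that inserts $m$ balls of color $i'$. Let $V_i$ be the $i$th row of $V$. The marginal of the difference of their values of $h_1$ on the first reported symbol is
\[
 \frac m{\langle w,z\rangle}\bigl(w_i(V_i-\pi V)-w_{i'}(V_{i'}-\pi V)\bigr).
\]
If $\sigma_1(z)=0$, then all vectors $w_i(V_i-\pi V)$ are equal. Their average with the weights $z_i$ is zero, so all rows of $V$ equal $\pi V$. This is excluded. Hence, $\sigma_1>0$ on $\cD$.

2) Here, $\cD$ is a product of $\ell$ simplices, with components $z^{(1)},\ldots,z^{(\ell)}$. A reaction lists the input and the color $i_k$ drawn from each bag $k$. When the listed input is the actual one, its limiting probability is $\prod_kz^{(k)}_{i_k}$. With $z^{(0)}\coloneqq\ee_x$, the rate equations are $\dot z^{(k)}=z^{(k-1)}-z^{(k)}$, and $g=z^{(\ell)}$. By~\eqref{eq:paths}, $h_\ell(z,x)-h_\ell(z,x')=\ee_x-\ee_{x'}$.

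3) The species are the active and the inactive forms. The probability that nothing happens is strictly positive, hence kinetic. The only shortest path passes through the active forms of the enzymes $1,\ldots,\ell$. By~\eqref{eq:paths}, the coordinate of $h_\ell(z,1)-h_\ell(z,0)$ that belongs to the observed activation is $\prod_{k=1}^{\ell+1}a_k(1-\zeta_k)$. Since $\dot\zeta_k\leq a_k(1-\zeta_k)-b_k\zeta_k$, every $\zeta_k$ is below one at all positive times. The product is then positive.
\end{IEEEproof}

\section{Proofs of the Converse Lemmas}\label{app:lemmas}
\subsection{Proof of the cascade representation}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:cascade}]
\emph{Positivity.} Call a smooth function $\phi\geq0$ on $\cD$ \emph{$c$-dominated} if
\begin{equation}\label{eq:dominated}
 \sum_\rho p_\rho(z,x)\,|\partial_\rho\phi(z)|\leq(L_x+c)\phi(z)\qquad\text{for all }z\in\cD,\ x\in\cX.
\end{equation}
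These functions form a convex cone that grows with $c$. We claim that, if $\phi$ is kinetic and $c$ is large, then $\phi$ is $c$-dominated and each $(L_x+c)\phi$ is kinetic. It suffices to treat one term $\phi=\kappa z^a$ and one input $x$. We have
\[
 p_\rho\,\partial_\rho\phi=p_\rho\,\frac{\partial_\rho\kappa}\kappa\,\phi+\sum_{i:\,a_i\geq1}a_i(\nu_\rho)_i\,p_\rho\,\kappa\,z^{a-\ee_i}.
\]
By~\eqref{eq:consumption}, a term with $(\nu_\rho)_i<0$ is a smooth multiple of $\phi$. A term with $(\nu_\rho)_i>0$ is kinetic. Hence, $p_\rho\partial_\rho\phi=\eta_\rho\phi+\psi_\rho$, with $\eta_\rho$ smooth and $\psi_\rho$ kinetic. Consequently,
\[
 (L_x+c)\phi=\Bigl(c+\sum_\rho\eta_\rho\Bigr)\phi+\sum_\rho\psi_\rho,
\]
and both parts of the claim hold when $c\geq1+2\sum_\rho\max_\cD|\eta_\rho|$.

Fix $y\in\cY$, and put $\phi_0\coloneqq g_y(\cdot,x_0)$. For $j<r$, choose $c_j$ for $\phi_j$ as in the claim, and put $\phi_{j+1}\coloneqq(L_{x_0}+c_j)\phi_j$. Let $c$ be the largest $c_j$ over all $j<r$ and all $y$, and define
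\begin{equation}
 G_j\coloneqq(L_{x_0}+c)^j\phi_0\quad(j<r),\qquad G_r(\cdot,x)\coloneqq(L_x+c)G_{r-1}.
\end{equation}
Since $(L_{x_0}+c)\phi_i=\phi_{i+1}+(c-c_i)\phi_i$, each $G_j$ with $j<r$ is a nonnegative combination of $\phi_0,\ldots,\phi_j$. It is therefore nonnegative and $c$-dominated, and~\eqref{eq:dominated} gives $G_r\geq0$. Moreover, $G_j$ is a linear combination of the $y$th coordinates of $h_0(\cdot,x_0),\ldots,h_j(\cdot,x_0)$. Since $r\leq r_*$, it follows that $(L_x+c)G_j=G_{j+1}$ on $\cD$ for every input $x$ when $j+1<r$.

\emph{The linear cascade.} Write $G_j(t)\coloneqq G_j(Z_t)$ for $j<r$, and $G_r(t)\coloneqq G_r(Z_t,X_t)$. By~\eqref{eq:step}, $P_t(y)=G_0(t)+O(1/N)$ and, for $j<r$,
\begin{equation}\label{eq:chain}
 G_j(t+1)-G_j(t)=\frac{G_{j+1}(t)-cG_j(t)+\xi_{j,t}}N+O(N^{-2}).
\end{equation}
The martingale differences $\xi_{j,t}$ are bounded by a constant $B_0$. Since $\partial_\rho G_j$ is bounded, \eqref{eq:finiteN} and~\eqref{eq:dominated} give
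\begin{equation}\label{eq:variance}
 \E\bigl[\xi_{j,t}^2\bigm|\cF_t\bigr]\lesssim G_{j+1}(t)+1/N.
\end{equation}
Put $\chi_j(u)\coloneqq\me^{-cu}u^j/j!$ and $\chi_{-1}\coloneqq0$, so that $\chi_j'=\chi_{j-1}-c\chi_j$. Fix $t<N$ and $1\leq k\leq r$. By~\eqref{eq:chain}, the increment of $l\mapsto\sum_{j<k}\chi_j((t-l)/N)G_j(l)$ from $l$ to $l+1$ is
\[
 \frac1N\Biggl(\chi_{k-1}\Bigl(\frac{t-l}N\Bigr)G_k(l)+\sum_{j<k}\chi_j\Bigl(\frac{t-l}N\Bigr)\xi_{j,l}\Biggr)+O(N^{-2}).
\]
Summing over $l<t$, we obtain
\begin{equation}\label{eq:duhamel}
 G_0(t)=\sum_{j<k}\chi_j\Bigl(\frac tN\Bigr)G_j(0)+\frac1N\sum_{l<t}\chi_{k-1}\Bigl(\frac{t-l}N\Bigr)G_k(l)+\frac1N\sum_{j<k}\Sigma_{j,t}+O\Bigl(\frac1N\Bigr),
\end{equation}
where $\Sigma_{j,t}\coloneqq\sum_{l<t}\chi_j((t-l)/N)\xi_{j,l}$. Let $\overline G_t$ be the sum of the first two terms on the right for $k=r$, and put $\Lambda_t\coloneqq N^{-1}\sum_{j<r}|\Sigma_{j,t}|$. Then
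\begin{equation}\label{eq:gap}
 |G_0(t)-\overline G_t|\leq\Lambda_t+O(1/N).
\end{equation}

\emph{The fluctuations.} For fixed $t$, the sum $\Sigma_{j,t}$ is the terminal value of a martingale. Its predictable variance $V_{j,t}$ satisfies
\begin{equation}\label{eq:selfbound}
 V_{j,t}\overset{\text{(a)}}{\lesssim}1+\sum_{l<t}\chi_j\Bigl(\frac{t-l}N\Bigr)G_{j+1}(l)
 \overset{\text{(b)}}{\lesssim}1+N\bigl(G_0(t)+\Lambda_t\bigr)
 \overset{\text{(c)}}{\lesssim}1+N\bigl(\overline G_t+\Lambda_t\bigr),
\end{equation}
where (a) uses~\eqref{eq:variance} and $0\leq\chi_j\leq1$ on $[0,1]$; (b) uses~\eqref{eq:duhamel} with $k=j+1$, whose first term is nonnegative; and (c) uses~\eqref{eq:gap}.

We now argue as in Freedman's inequality~\cite{freedman}. Since $\me^v\leq1+v+v^2$ for $|v|\leq1$, we have $\E\exp(\pm\lambda\Sigma_{j,t}-\lambda^2V_{j,t})\leq1$ for $0<\lambda\leq1/B_0$. Hence,
\[
 |\Sigma_{j,t}|\leq\lambda V_{j,t}+\frac{3\log N}\lambda
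\]
with probability at least $1-2N^{-3}$. For large $N$, with probability at least $1-1/N$, this holds simultaneously for all $y$, $j$ and $t$ and all $\lambda=2^{-i}/B_0$ with $0\leq i\leq\log_2N$. Since $V_{j,t}\leq B_0^2N$, one of these values of $\lambda$ is within a factor of two of $\min\{1/B_0,\sqrt{(\log N)/V_{j,t}}\}$. On this event, $|\Sigma_{j,t}|\lesssim\sqrt{V_{j,t}\log N}+\log N$. By~\eqref{eq:selfbound}, $\Lambda_t\lesssim\sqrt{\beta(\overline G_t+\Lambda_t)}+\beta$, and solving for $\Lambda_t$ gives
\begin{equation}\label{eq:Lambda}
 \Lambda_t\lesssim\sqrt{\beta\,\overline G_t}+\beta.
\end{equation}

Finally, put
\[
 \Phi_y(u)\coloneqq\sum_{j<r}G_j(0)\frac{u^j}{j!}+\int_0^u\frac{(u-v)^{r-1}}{(r-1)!}\,\me^{cv}G_r(\lfloor Nv\rfloor)\dd v.
\]
This function belongs to $\mathcal M_B$ for a constant $B$. The $\chi_j$ are Lipschitz on $[0,1]$, so $\me^{-cu}\Phi_y(u)=\overline G_t+O(1/N)$ for $u\in[t/N,(t+1)/N]$. Together with~\eqref{eq:gap} and~\eqref{eq:Lambda}, this proves~\eqref{eq:cascade}.
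\end{IEEEproof}

\subsection{Proof of the net estimate}
We use the following case of the theorem of Birman and Solomyak~\cite{bs}. Let $r\geq1$, and consider a ball of fixed radius in the Sobolev space $W^{r,1}[0,1]$, with the norm $\sum_{j\leq r}\int_0^1|\varphi^{(j)}|$. For $0<\varepsilon\leq1$, this ball has an $\varepsilon$-net in $L^2[0,1]$ whose cardinality has logarithm $O(\varepsilon^{-1/r})$. The net may be chosen inside the ball, so its members are bounded.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:net}]
Fix $\Phi$ as in~\eqref{eq:class}, and put
\[
 \|\psi\|_\Phi^2\coloneqq N\int_0^1\frac{\psi^2}{\Phi+\beta}\dd u.
\]
An error that is uniformly $O(\beta)$ has $\|\cdot\|_\Phi^2=O(\log N)$, and we call it negligible. We describe an approximation $\widetilde\Phi$ by finitely many choices. The \emph{cost} of a choice is the logarithm of the number of its options.

Round the coefficients $b_j$ to multiples of $1/N$. This costs $O(\log N)$ and leaves a negligible error. To treat the integral, put $k_*\coloneqq\lceil\log_2N\rceil$ and $m(u)\coloneqq\int_0^u\mu$. For $0\leq k\leq k_*$, let $u_k$ be the first multiple of $1/N$ in $[0,1]$ with $m(u_k)\geq B2^{-k}$, and let $u_k\coloneqq1$ if there is none. Then $1=u_0\geq u_1\geq\cdots\geq u_{k_*}$, and
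\[
 m(u_k)\leq B2^{-k}+B/N\leq3B2^{-k}.
\]
Specifying these points costs $O(\log^2N)$. The part of $\mu$ before $u_{k_*}$ contributes at most $3B/N$ to $\Phi$, which is negligible. The rest of the integral is $\sum_{k<k_*}F_k$, where
\[
 F_k(u)\coloneqq\int_{u_{k+1}}^{u_k}\ind_{\{v<u\}}(u-v)^{r-1}\mu(v)\dd v,\qquad u\in\mathbb R.
\]
If $u_{k+1}=1$, then $F_k=0$. Otherwise, the mass before $u_{k+1}$ provides a floor:
\begin{equation}\label{eq:floor}
 \Phi(u)\geq B2^{-k-1}(u-u_{k+1})^{r-1},\qquad u_{k+1}\leq u\leq1.
\end{equation}
For $u\leq u_{k+1}+2^{-k_*}$, we have $F_k(u)\leq B/N$, and we replace $F_k$ by zero. The sum of these errors over $k$ is $O(\beta)$, hence negligible.

For $1\leq i\leq k_*$, put $\delta\coloneqq2^{-i}$ and $\gamma\coloneqq2^{-k}\delta^{r-1}$, and consider the interval $\mathcal I\coloneqq u_{k+1}+[\delta,2\delta]$. On $\mathcal I$, we have $|F_k^{(j)}|\lesssim\gamma\delta^{-j}$ for $j<r$. Moreover, $\int|F_k^{(r)}|\lesssim2^{-k}$. Hence, the function
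\[
 v\mapsto F_k(u_{k+1}+\delta+\delta v)/\gamma,\qquad0\leq v\leq1,
\]
lies in a fixed ball of $W^{r,1}[0,1]$. By~\eqref{eq:floor}, $\Phi\gtrsim\gamma$ on $\mathcal I\cap[0,1]$. Put $q\coloneqq N\gamma\delta=N2^{-k-ir}$. If $q\geq1$, approximate the rescaled function from a net with $\varepsilon=q^{-r/(2r+1)}$. The cost is $O(q^{1/(2r+1)})$, and the error on $\mathcal I$ satisfies
\[
 \|\cdot\|_\Phi^2\lesssim N\,\frac{\gamma^2\delta\varepsilon^2}\gamma=q^{1/(2r+1)}.
\]
If $q<1$, use the zero function. This costs nothing, and the squared error is $O(q)$, which is again $O(q^{1/(2r+1)})$.

For a fixed $k$, the intervals have disjoint interiors. Summing over $i$ bounds both the cost and the squared error for $F_k$ by a constant times $(N2^{-k})^{1/(2r+1)}$. These bounds and their square roots decay geometrically in $k$. By the triangle inequality for $\|\cdot\|_\Phi$, we obtain an approximation $\widetilde\Phi$ of total cost $O(N^{1/(2r+1)})$ with
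\begin{equation}\label{eq:tilde}
 \|\Phi-\widetilde\Phi\|_\Phi^2\lesssim N^{1/(2r+1)}.
\end{equation}

It remains to bound the approximation from below. Let $\underline\Phi(u)$ be the largest number $2^i\beta$, with an integer $i\geq0$, that does not exceed $\Phi(\lfloor Nu\rfloor/N)+\beta$. Since $\Phi$ is nondecreasing and has a bounded Lipschitz constant,
\[
 \underline\Phi\leq\Phi+\beta\lesssim\underline\Phi.
\]
The function $\underline\Phi$ is nondecreasing, jumps only at multiples of $1/N$, and takes its values in a fixed set of size $O(\log N)$. Specifying it costs $O(\log^2N)$. Put $a\coloneqq\max\{\widetilde\Phi+\beta,\underline\Phi\}$. Then $\Phi+\beta\lesssim a$ and $|a-\Phi|\leq|\widetilde\Phi-\Phi|+\beta$, so~\eqref{eq:tilde} gives~\eqref{eq:net}. The set $\mathcal H$ consists of all functions $a$ obtained in this way.
\end{IEEEproof}

\subsection{Proof of the hindsight bound}
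\begin{IEEEproof}[Proof of Lemma~\ref{lem:hindsight}]
For $\mathbf a\in\mathcal A$, put $\bar a_t\coloneqq\sum_ya_t(y)$ and $W_{\mathbf a}(y^N)\coloneqq\prod_{t<N}a_t(y_t)/\bar a_t$. Let $W$ be the average of the laws $W_{\mathbf a}$. Write $\Delta_t$ for the $t$th term of $\Delta(\mathbf a)$. It is $\cF_t$-measurable, and
\begin{equation}
 \E\left[\frac{\bar a_tP_t(Y_t)}{a_t(Y_t)}\,\middle|\,\cF_t\right]
 =\bar a_t\sum_y\frac{P_t(y)^2}{a_t(y)}=\bar a_t\,(\Delta_t+2-\bar a_t)\leq\me^{\Delta_t},
\end{equation}
where the last step applies $v\leq\me^{v-1}$ to each of the two positive factors. Hence,
\[
 T_{\mathbf a}\coloneqq\me^{-\Delta(\mathbf a)}\,\frac{\prod_{t<N}P_t(Y_t)}{W_{\mathbf a}(Y^N)}
\]
has expectation at most one. Let $\mathbf a^*$ be a random minimizer of $\Delta$. Since $W\geq W_{\mathbf a^*}/|\mathcal A|$,
\[
 \log\frac{\prod_{t<N}P_t(Y_t)}{W(Y^N)}\leq\log|\mathcal A|+\Delta(\mathbf a^*)+\log\sum_{\mathbf a\in\mathcal A}T_{\mathbf a}.
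\]
By Jensen's inequality, the last term has expectation at most $\log|\mathcal A|$. This proves~\eqref{eq:hindsight}.
\end{IEEEproof}

\end{document}
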